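# A short proof of strict $c$-concavity and $C^1$ regularity of potentials in optimal transportation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Trudinger and Wang that, for a cost satisfying (A3) and a $c$-convex target, the potential is $C^1$ and its dual is strictly $c$-concave. Under (A3), the exponential of a large multiple of a difference of two costs is convex along $c$-segments, in the ordinary sense. The theorem follows from this fact and one comparison of volumes. We also show by an example that, when the source is not $c$-convex, it is not enough to impose (A3) on the product of the two domains.

## §1. Introduction

This note gives a new proof of the main theorem of [TW], a counterpart for general costs of Caffarelli's theorem [C] for the quadratic cost. The only result from optimal transportation that the proof uses is Kantorovich duality.

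Let $\Omega,\Omega^*\subset\mathbb R^n$ be bounded domains carrying nonnegative integrable densities $f,g$ of equal total mass, and let $c\in C^\infty(\mathbb R^n\times\mathbb R^n)$. The potentials $(u,v)$ maximize $\int_\Omega fu+\int_{\Omega^*}gv$ under the constraint $u(x)+v(y)\le c(x,y)$, and are related by
$$
u(x)=\min_{y\in\overline{\Omega^*}}\{c(x,y)-v(y)\},\qquad
v(y)=\min_{x\in\overline\Omega}\{c(x,y)-u(x)\}. \tag{1.1}
$$
We call $x\in\overline\Omega$ and $y\in\overline{\Omega^*}$ *paired* if $u(x)+v(y)=c(x,y)$. By duality [V, Theorem 1.3], there is a measure $\gamma$ with marginals $f\,dx$ and $g\,dy$ which is concentrated on the set of paired points.

**Theorem 1.** *Let $c$ satisfy (A1)–(A3) below, let $\Omega^*$ be $c$-convex with respect to $\Omega$, and assume that*
$$
f\le C_2,\qquad g\ge C_1>0. \tag{1.2}
$$
*Then $v$ is strictly $c$-concave and $u\in C^1(\overline\Omega)$.*

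The convexity notions are those of [TW] and are recalled in §2.1. No convexity is required of $\Omega$, and no smoothness of either boundary.

The proof in [TW] combines a topological study of contact sets with Perron liftings, and so depends on the Dirichlet problem and the interior estimates of [MTW]. The most direct earlier proof known to us is Loeper's [L], as made self-contained by Kim and McCann [KM1]; see [HW, §5] for a recent version. It first establishes a global maximum principle and deduces that local supports are global. It then proves a separate local quantitative estimate ([L, Proposition 5.1], [KM1, Proposition B.1]), uses it to produce local supports in a small ball, and ends by comparing the volume of that ball with the volume of a tube.

We keep Loeper's last step and replace all the preceding ones by a single convexity statement, Lemma 1. The second derivative computation in that lemma is due to Kim and McCann [KM1]. They obtained convexity, without an exponential, for costs of nonnegative cross-curvature [KM2]. The closest result under (A3) is the quantitative maximum principle of Loeper and Villani [LV], which has a gain of the same form as in (2.6) but concerns quasi-convexity. Exponentiation is a familiar way to gain convexity, for instance in barrier constructions, but we have not seen it used in this argument.

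The conditions on the cost come from [MTW].

**(A1)** For all $x,y\in\mathbb R^n$, the maps $c_x(x,\cdot)$ and $c_y(\cdot,y)$ are bijections of $\mathbb R^n$.

**(A2)** $\det c_{xy}\neq0$ on $\mathbb R^n\times\mathbb R^n$.

The inverses of the maps in (A1) are therefore smooth in all variables. Given $x,y,\xi,\eta$, define $z_s$ by $c_y(z_s,y)=c_y(x,y)+s\eta$, and put
$$
S_{x,y}(\xi,\eta)=-\frac{d^2}{ds^2}\Big|_{s=0}c_{yy}(z_s,y)\,\xi\cdot\xi .
$$
This expression is quadratic in each of $\xi$ and $\eta$.

**(A3)** At every point $(x,y)$ of the set $\Gamma$ defined below,
$$
S_{x,y}(\xi,\eta)>0\quad\text{for all nonzero }\xi\perp\eta. \tag{1.3}
$$

On compact sets, (1.3) is inequality (1.9) of [TW] with $x$ and $y$ exchanged, a form which is also assumed there.

The set $\Gamma$ is $\overline\Omega\times\overline{\Omega^*}$ with $c$-segments filled in. For $x_0\in\mathbb R^n$, let $\Gamma(x_0)$ be the compact set of pairs $(x,y)$ such that

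- $y$ lies on a $c$-segment relative to $x_0$ with both ends in $\overline{\Omega^*}$, and
- $x$ lies on a $c$-segment relative to $y$ joining $x_0$ to a point of $\overline\Omega$.

Then $\Gamma$ is the union of the sets $\Gamma(x_0)$ over $x_0\in\overline\Omega\cup\partial_c^+v(\overline{\Omega^*})$. For the regularity of $u$, only the points $x_0\in\overline\Omega$ are needed.

Every supergradient of $v$ at $y$ lies in the convex hull of $c_y(\overline\Omega,y)$. Hence $\Gamma=\overline\Omega\times\overline{\Omega^*}$ when $\Omega$ is also $c$-convex. More generally, $\Gamma\subset\overline U\times\overline V$ whenever $U\supset\Omega$ and $V\supset\Omega^*$ are $c$-convex with respect to each other.

In [TW], condition (A3) is stated only on $\Omega\times\Omega^*$. However, the proof there also applies it along $c$-segments joining points of $\Omega$, which may leave $\Omega$; this happens when §§2.2–2.5 of that paper are used for $v$. Some assumption outside $\Omega\times\Omega^*$ is unavoidable: **if (A3) is imposed only on $\Omega\times\Omega^*$, the theorem is false.**

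After the definitions in §2.1, we prove the convexity lemma in §2.2 and deduce in §2.3 that local supports are global. The proof of Theorem 1 is completed in §2.4. The remarks in §2.5 are not needed for it. They show that the same argument gives Liu's sharp Hölder exponent, and they contain the counterexample just mentioned.

## §2. Proof of Theorem 1

**2.1. Convexity notions.** A *$c$-segment* relative to $x$ is a curve $y_t$, $0\le t\le1$, along which $c_x(x,y_t)$ is affine in $t$. Segments relative to $y$ are defined symmetrically. The domain $\Omega^*$ is *$c$-convex* with respect to $\Omega$ if $c_x(x,\Omega^*)$ is convex for every $x\in\Omega$. In that case $|\partial\Omega^*|=0$, and by continuity $c_x(x,\overline{\Omega^*})$ is convex for every $x\in\overline\Omega$.

Extend $v$ by (1.1) to a locally semi-concave function on $\mathbb R^n$. For $y_0\in\Omega^*$, the *$c$-supergradient* $\partial_c^+v(y_0)$ consists of the points $x_0\in\mathbb R^n$ such that
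$$
v(y)\le c(x_0,y)-c(x_0,y_0)+v(y_0)+o(|y-y_0|)\quad\text{as }y\to y_0. \tag{2.1}
$$
For $y_0\in\partial\Omega^*$, it consists of the limits of points of $\partial_c^+v(y_k)$ with $y_k\in\Omega^*$, $y_k\to y_0$. By semi-concavity the error in (2.1) can be replaced by $C|y-y_0|^2$, with $C$ uniform. So (2.1) holds at boundary points too.

As in [TW, §2.1], the local $c$-supports of $v$ at $y_0$ are taken among the functions $c(x_0,\cdot)-c(x_0,y_0)+v(y_0)$ with $x_0\in\partial_c^+v(y_0)$; at interior points this is automatic. The function $v$ is *strictly $c$-concave* if each of these functions is a local support, is in fact a global support, and touches $v$ only once. Thus we have to prove
$$
v(y)<c(x_0,y)-c(x_0,y_0)+v(y_0)\quad\text{for all }y\in\overline{\Omega^*}\setminus\{y_0\}, \tag{2.2}
$$
whenever $y_0\in\overline{\Omega^*}$ and $x_0\in\partial_c^+v(y_0)$.

The densities enter in only one way. Suppose $E\subset\overline{\Omega^*}$ is compact, and every point paired with a point of $E$ lies in a Borel set $N$. Then
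$$
C_1|E|\le\gamma(\mathbb R^n\times E)\le\gamma(N\times\mathbb R^n)\le C_2|N|. \tag{2.3}
$$

**2.2. A convexity property of (A3).** Fix $x_0\in\overline\Omega\cup\partial_c^+v(\overline{\Omega^*})$. We use $p=c_x(x_0,y)$ as a coordinate, write $y(p)$ for the inverse map, and put $P=c_x(x_0,\overline{\Omega^*})$. For $\lambda>0$ and $x\in\overline\Omega$, let
$$
F_x(p)=e^{\lambda[c(x_0,y(p))-c(x,y(p))+u(x)]},\qquad
W(p)=\max_{x\in\overline\Omega}F_x(p)=e^{\lambda[c(x_0,y(p))-v(y(p))]}.
$$
For $p\in P$, we have $F_x(p)=W(p)$ exactly when $x$ is paired with $y(p)$. Given $p_0,p_1\in P$, we write $p_t=(1-t)p_0+tp_1$ and $y_t=y(p_t)$.

**Lemma 1.** *There are $\lambda,a>0$ such that, for all $x\in\overline\Omega$, $p_0,p_1\in P$ and $t\in[0,1]$,*
$$
\frac{d^2}{dt^2}F_x(p_t)\ge 2a\,|x-x_0|^2|p_1-p_0|^2. \tag{2.4}
$$

*Proof.* Consider $S$ at points of $\Gamma(x_0)$ and on unit vectors $\xi,\eta$. By (1.3), $|\xi\cdot\eta|$ is bounded away from zero on the compact set where $S\le0$. Hence, for some large $\lambda$ and some $a_0>0$,
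$$
\tfrac12S(\xi,\eta)+\lambda(\xi\cdot\eta)^2\ge a_0|\xi|^2|\eta|^2\quad\text{on }\Gamma(x_0). \tag{2.5}
$$
By homogeneity this holds for all $\xi,\eta$.

Let $\varphi(t)=c(x_0,y_t)-c(x,y_t)$. Fix $t$ and put
$$
\xi=\dot y_t,\qquad \eta=c_y(x,y_t)-c_y(x_0,y_t),
$$
so that $\varphi'(t)=-\xi\cdot\eta$. Let $z_s$ be the $c$-segment from $x_0$ to $x$ relative to $y_t$. Then $(z_s,y_t)\in\Gamma(x_0)$. Consider
$$
\Psi(z)=\frac{\partial^2}{\partial t^2}c(z,y_t)=c_{yy}(z,y_t)\,\xi\cdot\xi+c_y(z,y_t)\cdot\ddot y_t .
$$
Since $c_x(x_0,y_t)$ is affine in $t$, we have $D\Psi(x_0)=0$. Since $c_y(z_s,y_t)$ is affine in $s$, with derivative $\eta$, we have $\frac{d^2}{ds^2}\Psi(z_s)=-S_{z_s,y_t}(\xi,\eta)$. Taylor's formula therefore gives, for some $s\in(0,1)$,
$$
\varphi''(t)=\Psi(x_0)-\Psi(x)=\tfrac12S_{z_s,y_t}(\xi,\eta).
$$
By (2.5),
$$
\frac{d^2}{dt^2}F_x(p_t)=\lambda F_x(p_t)\big[\varphi''+\lambda(\varphi')^2\big]\ge\lambda a_0F_x(p_t)\,|\xi|^2|\eta|^2 .
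$$
All points involved stay in a fixed compact set. So $F_x(p_t)$ has a positive lower bound, and (A1), (A2) give $|p_1-p_0|\le C|\xi|$ and $|x-x_0|\le C|\eta|$. This proves (2.4). $\square$

We fix this $\lambda$. Since $F_x\le W$, Lemma 1 yields
$$
F_x(p_t)\le(1-t)W(p_0)+tW(p_1)-a\,t(1-t)|x-x_0|^2|p_1-p_0|^2. \tag{2.6}
$$
Also $|c_y(x_0,y)-c_y(x,y)|\le C|x-x_0|$ on bounded sets, so that
$$
|F_x(p)-F_x(p')|\le C|x-x_0|\,|p-p'|\quad\text{for }p,p'\in P. \tag{2.7}
$$

**2.3. From local to global supports.** Let $y_0\in\overline{\Omega^*}$, $x_0\in\partial_c^+v(y_0)$ and $p_0=c_x(x_0,y_0)$. For any $p_1\in P$, (2.1) gives $W(p_t)\ge W(p_0)-o(t)$. Take the maximum over $x$ in (2.6), subtract $W(p_0)$, divide by $t$ and let $t\to0$. The result is
$$
W(p_1)\ge W(p_0)+a\,\operatorname{dist}(x_0,\Omega)^2\,|p_1-p_0|^2. \tag{2.8}
$$
Thus $p_0$ minimizes $W$ on $P$, which means that the support is global. If $x_0\notin\overline\Omega$, then (2.8) already proves (2.2).

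**2.4. Proof of Theorem 1.** Let $x_0\in\overline\Omega$, so that $P$ is convex. We claim that $W$ attains its minimum $m$ over $P$ at only one point. Together with §2.3, this proves (2.2) in all cases.

Suppose that $W(p_0)=W(p_1)=m$ with $d=|p_1-p_0|>0$. Fix a closed ball $B\subset P$. For $0<\varepsilon\le\frac12$, consider the tube
$$
E_\varepsilon=\{(1-\varepsilon)p_t+\varepsilon b:\ \tfrac14\le t\le\tfrac34,\ b\in B\}\subset P .
$$
It contains a cylinder of height $d/4$ and radius $\varepsilon$ times that of $B$. Hence $|y(E_\varepsilon)|\ge C^{-1}d\,\varepsilon^{n-1}$.

Let $p\in E_\varepsilon$, so that $|p-p_t|\le C\varepsilon$ for some $t\in[\frac14,\frac34]$. Let $x$ be paired with $y(p)$, and put $r=|x-x_0|$. Since $F_x(p)=W(p)\ge m$, (2.7) and (2.6) give
$$
m-C\varepsilon r\le F_x(p_t)\le m-\tfrac3{16}\,a\,r^2d^2. \tag{2.9}
$$
Therefore $r\le C\varepsilon/d^2$. By (2.3),
$$
d\,\varepsilon^{n-1}\le C(\varepsilon/d^2)^n,
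$$
which is false for small $\varepsilon$. This proves the claim, and so $v$ is strictly $c$-concave.

By (1.1), the claim also says that each $x\in\overline\Omega$ is paired with exactly one point $T(x)$. The graph of $T$ is compact, so $T$ is continuous. For $x,x'\in\overline\Omega$, (1.1) gives
$$
c(x',T(x'))-c(x,T(x'))\le u(x')-u(x)\le c(x',T(x))-c(x,T(x)).
$$
Hence $Du(x)=c_x(x,T(x))$, and $u\in C^1(\overline\Omega)$. $\square$

**2.5. Remarks.** Loeper's method also gives a Hölder exponent for $Du$, namely $1/(4n-1)$. Liu [Li] improved it to the optimal value $1/(2n-1)$. The argument of §2.4 recovers Liu's exponent, up to the boundary.

**Corollary 1.** *Under the hypotheses of Theorem 1,*
$$
|Du(x_1)-Du(x_0)|\le C|x_1-x_0|^{1/(2n-1)}\quad\text{for all }x_0,x_1\in\overline\Omega .
$$

*Proof.* By compactness, the constants in §2.2 and the radius of $B$ can be chosen independently of $x_0\in\overline\Omega$. Let $p_i=c_x(x_0,T(x_i))$, and assume $d=|p_1-p_0|>0$. Then $W(p_0)=m$ and $h:=W(p_1)-m>0$. By (2.7),
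$$
h\le F_{x_1}(p_1)-F_{x_1}(p_0)\le C|x_1-x_0|\,d .
$$
Since $|T(x_1)-T(x_0)|\le Cd$, it suffices to prove $d^{2n}\le Ch$. This is clear if $d\sqrt h>\frac12$, because $d$ is bounded.

Otherwise take $\varepsilon=d\sqrt h$, and let $p,t,x,r$ be as in §2.4. In place of (2.9) we have
$$
m-C\sqrt h\,rd\le F_x(p_t)\le m+h-\tfrac3{16}\,a\,r^2d^2 .
$$
So $rd\le C\sqrt h$ and $F_x(p_t)\ge m-Ch$. The function $k(\tau)=m+h-F_x(p_\tau)$ is concave and nonnegative on $[0,1]$. Therefore
$$
|k'(\tfrac12)|\le2k(\tfrac12)\le8k(t)\le Ch .
$$
In the coordinate $\eta=c_y(x,y_{1/2})-c_y(x_0,y_{1/2})$, these bounds read $|\eta|\le C\sqrt h/d$ and $|\eta\cdot\dot y_{1/2}|\le Ch$. As $|\dot y_{1/2}|\ge d/C$, the second bound confines $\eta$ to a fixed slab of width $Ch/d$. Now (2.3) gives
$$
d\,(d\sqrt h)^{n-1}\le C\,(\sqrt h/d)^{n-1}\,h/d,
$$
that is, $d^{2n}\le Ch$. $\square$

Finally we justify the statement made in §1 about the set on which (A3) is imposed.

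**Proposition 1.** *In dimension two there are bounded domains $\Omega,\Omega^*$, densities $f,g$ that are smooth and positive up to the boundary, and a smooth cost satisfying (A1) and (A2), with the following properties. Inequality (1.3) holds on $\overline\Omega\times\overline{\Omega^*}$, also with $x$ and $y$ exchanged, and $\Omega^*$ is $c$-convex with respect to $\Omega$, but $u\notin C^1(\Omega)$.*

*Proof.* We choose small positive constants $\kappa,\beta,\delta$, in that order. Let $\theta\in(0,2\pi)$ be the polar angle of $x$, write $y=(y^1,y^2)$, and put
$$
\Omega=\{1<|x|<3,\ \delta<\theta<2\pi-\delta\},\qquad
\Omega^*=\{(y^1)^2+(y^2/\beta)^2<1\}.
$$
Multiplying $\theta$ by a cutoff, we obtain $\Theta\in C^\infty(\mathbb R^2)$ with $\Theta=\theta$ near $\overline\Omega$ and $|D\Theta|\le C_0/\delta$, where $C_0$ is an absolute constant. Let
$$
G(y)=\sqrt{1+|y|^2},\qquad A(x)=\delta\,[G(x)-\kappa\Theta(x)],\qquad c(x,y)=-x\cdot y-A(x)G(y).
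$$
Costs of this product form were considered in [MTW]. For $\kappa$ small, independently of $\delta$, we have $|DA|\le\frac12$ on $\mathbb R^2$, while $D^2A>0$ and $|DA|\le2\delta$ on $\overline\Omega$.

*The hypotheses.* The maps
$$
y\mapsto -c_x=y+G(y)DA(x),\qquad x\mapsto -c_y=x+A(x)DG(y)
$$
differ from the identity by maps with Lipschitz constant at most $\frac12$. This gives (A1) and (A2). Along the curve $z_s$ in the definition of $S$ we have $\ddot z_s=-\frac{d^2}{ds^2}[A(z_s)]\,DG(y)$. It follows that
$$
S_{x,y}(\xi,\eta)=\frac{\big(D^2A(x)\,\dot z_0\cdot\dot z_0\big)\big(D^2G(y)\,\xi\cdot\xi\big)}{1+DA(x)\cdot DG(y)}>0
$$
for $x\in\overline\Omega$ and $\xi,\eta\neq0$. The same computation applies with $x$ and $y$ exchanged. For $x\in\Omega$, the map $-c_x(x,\cdot)$ is within $C\delta$ of the identity in $C^2(\overline{\Omega^*})$. So it takes the ellipse $\Omega^*$ to a convex domain once $\delta$ is small in terms of $\beta$.

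*Pairs that cannot occur together.* The points $w_\pm=2(\cos2\delta,\pm\sin2\delta)$ lie in $\Omega$, and
$$
c(w_-,y)-c(w_+,y)=4\sin(2\delta)\,y^2+\kappa\delta(2\pi-4\delta)\,G(y).
$$
Let $y_\pm\in\overline{\Omega^*}$ satisfy $y_+^1=0$ and $|y_-^1|\ge\frac12$. Then
$$
c(w_+,y_+)+c(w_-,y_-)-c(w_+,y_-)-c(w_-,y_+)
\ge\delta\Big[6\kappa\Big(\tfrac{\sqrt5}2-\sqrt{1+\beta^2}\Big)-16\beta\Big]>0,
$$
if $\beta$ is small in terms of $\kappa$. By compactness there are disjoint discs $B_\pm\subset\Omega$, centred at $w_\pm$, such that the left side remains positive for all such $y_\pm$ when $w_\pm$ are replaced by any $x_\pm\in B_\pm$. Since $u+v\le c$, we cannot then have both $x_+$ paired with $y_+$ and $x_-$ paired with $y_-$.

*The densities.* Choose smooth positive probability densities such that $\int_{B_+}f>\frac35$ and $\int_{B_-}f>\frac15$, and such that each of the two caps $\Omega^*\cap\{\pm y^1\ge\frac12\}$ has $g$-mass greater than $\frac25$.

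Suppose $u\in C^1(\Omega)$. Then each $x\in\Omega$ is paired with just one point $T(x)$, determined by $Du(x)=c_x(x,T(x))$. The map $T$ is continuous and carries $f$ to $g$. By the choice of masses, $T(B_+)$ meets both caps. Being connected, it contains a point $y_+$ with $y_+^1=0$. Likewise $T(B_-)$ meets at least one cap, so it contains a point $y_-$ with $|y_-^1|\ge\frac12$. This contradicts the previous step. $\square$
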